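\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\eps{\varepsilon}\def\e{\mathrm e}\def\i{\mathrm i}\def\dif{\mathrm d}\def\p{\partial}
\def\mR{\mathbb R}\def\mE{\mathbb E}\def\mZ{\mathbb Z}
\def\cA{\mathcal A}\def\cE{\mathcal E}\def\cH{\mathcal H}\def\cK{\mathcal K}\def\sL{\mathscr L}
\def\<{\langle}\def\>{\rangle}\def\Law{\mathrm{Law}}
\allowdisplaybreaks

\begin{document}

\title[Optimal rates for compound Poisson particle approximation]
{Optimal rates for the compound Poisson particle approximation of McKean-Vlasov SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
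We find the rate of convergence of X.~Zhang's compound Poisson particle scheme for McKean-Vlasov SDEs with nondegenerate multiplicative $\alpha$-stable noise, for every $\alpha\in(0,2]$. Suppose that the kernels are bounded and of class $C^\beta$, where $(1-\alpha)^+<\beta\le\alpha\vee(2-\alpha)$, and that the jump law is consistent to order $\beta$. Then the law of any fixed number of particles converges at the rate $N^{-\beta/(\alpha\vee(2-\alpha))}$ against $C^\beta$ test functions, uniformly on bounded time intervals. There is no logarithmic loss, and the rate cannot be improved. We also prove a central limit theorem for the empirical measure, and obtain the rate $1/N$ for the classical particle system when $\beta>2(1-\alpha)^+$. This threshold cannot be lowered.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $\alpha\in(0,2]$ and $c_*>0$, and let $L$ be the L\'evy process in $\mR^d$ with $\mE\e^{\i\xi\cdot L_t}=\e^{-c_*t|\xi|^\alpha}$. Given a matrix-valued Borel kernel $\sigma(t,x,y)$, a vector-valued one $b(t,x,y)$ and a measure $\mu$, put $\sigma[t,x,\mu]:=\int\sigma(t,x,y)\mu(\dif y)$, and define $b[t,x,\mu]$ likewise. We study the approximation of the McKean-Vlasov SDE
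\begin{equation}\label{MV}
\dif X_t=\sigma[t,X_{t-},\mu_t]\dif L_t+b[t,X_t,\mu_t]\dif t,\qquad\mu_t=\Law(X_t).
\end{equation}
The classical method \cite{Sz} passes to $N$ particles, driven by independent copies of $L$,
\begin{equation}\label{PS}
\dif\bar X^r_t=\sigma[t,\bar X^r_{t-},\bar\mu^N_{t-}]\dif L^r_t+b[t,\bar X^r_t,\bar\mu^N_t]\dif t,\qquad\bar\mu^N_t=\frac1N\sum_{r=1}^N\delta_{\bar X^r_t},
\end{equation}
and then discretizes time. Zhang \cite{Zh} takes both steps at once. Let $\eps\in(0,1]$, let $\nu$ be a symmetric probability measure on $\mR^d$, and let $\cH^1,\dots,\cH^N$ be independent Poisson random measures with intensity $\eps^{-1}\dif t\,\nu(\dif z)$. The scheme is
\begin{equation}\label{CP}
X^r_t=X^r_0+\int_0^t\!\!\int_{\mR^d}\Big(\eps^{\frac1\alpha}\sigma[s,X^r_{s-},\mu^N_{s-}]z+\eps b[s,X^r_{s-},\mu^N_{s-}]\Big)\cH^r(\dif s,\dif z),
\end{equation}
where $\mu^N_t:=\frac1N\sum_r\delta_{X^r_t}$. In both systems we take the initial positions i.i.d.\ with law $\mu_0$ and independent of the noise. In \cite{Zh} one has $\eps=1/N$, and the basic choice of $\nu$ is the lattice law
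\begin{equation}\label{lat}
\nu(\{z\})=\begin{cases}c_0|z|^{-d-\alpha},\quad z\in\mZ^d\setminus\{0\},&\alpha<2,\\ (2d)^{-1},\quad z\in\mZ^d,\ |z|=1,&\alpha=2.\end{cases}
\end{equation}
We measure errors by
$$
d_\beta(\mu,\mu'):=\sup\big\{|\<\mu-\mu',\varphi\>|:\ \|\varphi\|_{C^\beta}\le1\big\}.
$$
Thus $d_1$ is the bounded Lipschitz distance, denoted by $\mathcal W_1$ in \cite{Zh}.

\subsection{The rate of the compound Poisson scheme}
Propagation of chaos for \eqref{CP} is proved in \cite{Zh} under general assumptions, without a rate. A rate is given in \cite[Theorem 5.14]{Zh} for one particle, additive noise, $\alpha>1$ and bounded Lipschitz $b$. Its exponent in $d_1$ is at most $1-\alpha/2$ for $\alpha\in(1,2)$, and is below $1/2$ in the Brownian case. Strong rates for a related scheme without interaction are obtained in \cite{ZZ}.

For ordinary SDEs with $C^\beta$ coefficients, the weak order $\beta/\alpha$ of the Euler scheme goes back to \cite{MP,MZ}. For Pareto increments, additive noise and $\alpha\in(1,2)$, the exponent $2/\alpha-1$ was found, and shown to be optimal for invariant measures, in \cite{CDSX}. See \cite{CXZZ} for Euler schemes with multiplicative noise and $\alpha>1/2$.

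Put
$$
a:=(1-\alpha)^+,\qquad\alpha_*:=\alpha\vee(2-\alpha)=\alpha+2a.
$$
Let $a<\beta\le\alpha_*$. Suppose that $\sigma,b$ are bounded and $C^\beta$ in $(x,y)$, that $\sigma$ is nondegenerate, and that $\nu$ is consistent to order $\beta$ (see Section \ref{S2}). Our main result, Theorem \ref{main}, gives for $\eps=1/N$ and every $m$,
\begin{equation}\label{rate}
\sup_{t\le T}d_\beta\big(\Law(X^1_t,\dots,X^m_t),\mu_t^{\otimes m}\big)\le CN^{-\beta/\alpha_*}.
\end{equation}
We need neither regularity in time nor moments of $\mu_0$. By Theorem \ref{low}, the rate is optimal for every admissible $\nu$, and smoother data cannot give more than $1/N$. For $\beta<a$, uniqueness for \eqref{MV} can already fail \cite{TTW}.

The law \eqref{lat} has order $2-\alpha$ if $\alpha<2$, and order $2$ if $\alpha=2$. For Lipschitz kernels, its error in $d_1$ is therefore at most a constant times
\begin{equation}\label{Lip}
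N^{-\frac1{2-\alpha}}\ \ (0<\alpha\le1),\qquad N^{-\frac{2-\alpha}\alpha}\ \ (1<\alpha<2),\qquad N^{-\frac12}\ \ (\alpha=2).
\end{equation}
These rates are attained, except possibly at finitely many $\alpha\in(1,2)$ when $d\ge2$. Changing finitely many weights in \eqref{lat} raises the middle one to $N^{-1/\alpha}$. The first rate comes from the Poisson clock: it turns the drift into a diffusion of size $\eps$, which dominates the stable noise below the length $\eps^{1/(2-\alpha)}$.

\subsection{Propagation of chaos and fluctuations}
For Brownian noise, errors of order $1/N$ for \eqref{PS} are known \cite{CF,CST,AL}, and Euler particle schemes are treated in \cite{FS}. For additive stable noise, rates are proved in \cite{Ca} when $\alpha\in(1,2)$, and convergence without a rate in \cite{HRW} when $\alpha<1$. Several of these papers allow nonlinear dependence on the measure, which we do not.

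Theorem \ref{main} holds for all pairs $(\eps,N)$. If $\beta>2a$, its bound is
$$
C\big(\eps^{\beta/\alpha_*}+N^{-1}\big).
$$
Letting $\eps\to0$ gives the rate $1/N$ for \eqref{PS} with multiplicative noise. If $a<\beta<2a$, the rate $1/N$ is false: every exponent below $\beta/(2a)$ holds, and no larger one does.

We also address the question on fluctuations in \cite[Remark 5.15]{Zh}. Theorem \ref{CLT} shows that $\sqrt N\<\mu^N_t-\mu_t,\varphi\>$ is asymptotically centered Gaussian when $\sqrt N\eps^{\beta/\alpha_*}\to0$. For the scheme of \cite{Zh} with Lipschitz kernels and $\alpha<2$, the threshold is $\alpha=4/3$. See \cite{FM,HZZ} for Brownian fluctuations, and \cite{Au} for a similar transition in a model with stable common noise.

The proof uses no equation on the space of measures. We split $\mu^N_t-\mu_t$ into a martingale part, which is small in $L^p$ for each test function, and a remainder, which is small pathwise and uniformly in the test function. This allows us to linearize the interaction, one frequency at a time, with an error of exactly the order \eqref{rate}.

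\subsection{Organization of the paper and notations}
Section \ref{S2} compares the generators, and Section \ref{S3} treats the backward equation. The upper bounds are proved in Section \ref{S4} and the lower bounds in Section \ref{S5}.

We fix $T>0$ and $\beta\in(a,\alpha_*]$. Constants in $\lesssim$ never depend on $N,\eps,\mu_0$, or on times in $[0,T]$. The letter $c$ denotes positive constants that may change from line to line.
\begin{itemize}
\item $\|\cdot\|$ is the supremum norm. $C^\beta$ is the space of bounded H\"older functions; $C^1$ means Lipschitz and $C^2$ means $C^{1,1}$.
\item $\chi$ is smooth and radial, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge3/2$. We put $\chi_0:=\chi$ and $\chi_j:=\chi(2^{-j}\cdot)-\chi(2^{1-j}\cdot)$. The Fourier multipliers with symbols $\chi_j$ and $\chi(2^{-j}\cdot)$ are $\Delta_j$ and $S_j$.
\item $\|f\|_\theta:=\sup_{j\ge0}2^{j\theta}\|\Delta_jf\|$, so that $\|f\|_\beta\lesssim\|f\|_{C^\beta}$.
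\item $\cE_j$ is the space of bounded functions with spectrum in $\{|\xi|\le2^{j+2}\}$. On $\cE_j$ one has Bernstein's inequality $\|\nabla^mf\|\lesssim2^{jm}\|f\|$, and $\|f\|_\theta\lesssim2^{j\theta}\|f\|$ for $\theta\ge0$.
\end{itemize}
Gronwall's inequality is used in its Volterra form, with kernel $(t-s)^{-1+c}$.

\section{Compound Poisson approximation of the generator}\label{S2}

In this section we state the assumptions, verify them for lattice laws, and estimate the error of one step. Let $\cA:=-c_*(-\Delta)^{\alpha/2}$ and $K:=(\sigma,b)$.
\begin{enumerate}[{\bf (H$^\beta_K$)}]
\item For all $t,x$ and all probability measures $\mu$,
$$\|K(t,\cdot,\cdot)\|_{C^\beta(\mR^{2d})}\le\kappa,\qquad|\sigma[t,x,\mu]^{-1}|\le\kappa.$$
\end{enumerate}
\begin{enumerate}[{\bf (H$^\beta_\nu$)}]
\item $\nu$ is symmetric, and there is $\delta_0\in(0,1]$ with the following property. If $f\in C_b^\infty$ and $|\nabla^mf(z)|\le(1+|z|)^{\delta_0}$ for $0\le m\le4$, then
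$$
\Big|\lambda^{-\alpha}\int\big(f(\lambda z)-f(0)\big)\nu(\dif z)-\cA f(0)\Big|\le\kappa\lambda^\beta,\qquad\lambda\in(0,1].
$$
\end{enumerate}
Under {\bf (H$^\beta_K$)}, equation \eqref{MV} has a weak solution by the usual compactness argument, and we fix one. Theorem \ref{main} shows that its marginals do not depend on this choice.

\begin{lemma}\label{zeta}
Let $\alpha<2$, and let $f$ be as in {\bf (H$^\beta_\nu$)} with $\delta_0<\alpha$. Uniformly in $\lambda\in(0,1]$,
$$
\lambda^{-\alpha}\sum_{0\ne z\in\mZ^d}\frac{f(\lambda z)-f(0)}{|z|^{d+\alpha}}
={\rm p.v.}\!\int\frac{f(z)-f(0)}{|z|^{d+\alpha}}\dif z+\frac{Z_\alpha}{2d}\lambda^{2-\alpha}\Delta f(0)+O(\lambda^{4-\alpha}),
$$
where $Z_\alpha$ is the value at $s=d+\alpha-2$ of the meromorphic continuation of $\sum_{z\ne0}|z|^{-s}$.
\end{lemma}
\begin{proof}
We may assume that $f$ is even and $f(0)=0$. Put $E(g):=\sum_{z\ne0}g(z)-\int g$. If $g(0)=0$ and $g$ is supported in $\{|z|\le R\}$, $R\ge1$, then the Euler-Maclaurin formula, used in one variable at a time, gives $|E(g)|\lesssim R^d\|\nabla^4g\|$. We have to compute $\sum_jE\big(\chi_jf(\lambda\cdot)|\cdot|^{-d-\alpha}\big)$.

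A term with $2^j\lambda>1$ is $O(\lambda^4(2^j\lambda)^{\delta_0}2^{-j\alpha})$, so these terms add up to $O(\lambda^4)$. If $2^j\lambda\le1$, write $f(\lambda z)=\frac12\lambda^2\nabla^2f(0)z\cdot z+g(z)$, where $|\nabla^mg|\lesssim\lambda^4|z|^{4-m}$ on the support of $\chi_j$. Then $g$ contributes $O(\lambda^42^{-j\alpha})$; for $j=0$, bound the sum and the integral separately. By the symmetries of $\mZ^d$, the quadratic part contributes
$$
\tfrac1{2d}\lambda^2\Delta f(0)\,E(\chi_j|\cdot|^{2-d-\alpha}),\qquad\text{where}\quad E(\chi_j|\cdot|^{2-d-\alpha})=O(2^{-j(2+\alpha)}).
$$
This proves the expansion with $Z_\alpha=\sum_jE(\chi_j|\cdot|^{-s})$. The series continues meromorphically to ${\rm Re}\,s>d-4$, with one pole, at $s=d$. For ${\rm Re}\,s>d$ the integrals cancel, because the continuation of $\int\chi|z|^{-s}\dif z$ equals $-\int(1-\chi)|z|^{-s}\dif z$.
\end{proof}

In particular, $Z_\alpha$ vanishes for at most finitely many $\alpha\in(0,2)$. If $d=1$, then $Z_\alpha$ is twice the Riemann zeta function at $\alpha-1$, and never vanishes. In the following examples $c_*$ is determined by $\nu$; it can always be absorbed in $\sigma$.

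\medskip\noindent{\bf Example 1.} For $\alpha<2$, the law \eqref{lat} satisfies {\bf (H$^\beta_\nu$)} for $\beta\le2-\alpha$, by Lemma \ref{zeta}. So does the Pareto law $c_01_{|z|>1}|z|^{-d-\alpha}\dif z$. For $\alpha=2$, Taylor's formula gives {\bf (H$^\beta_\nu$)} for every symmetric law with a nonzero scalar covariance and a finite moment of order $2+\beta$.

\medskip\noindent{\bf Example 2.} Let $\alpha<2$. Choose $R\ge1$ with $S:=\sum_{0<|z|\le R}|z|^{2-d-\alpha}\ge Z_\alpha$. Multiply the weights in \eqref{lat} by $1-Z_\alpha/S$ for $|z|\le R$, and normalize. This cancels the term of order $\lambda^{2-\alpha}$ in Lemma \ref{zeta}. The new lattice law satisfies {\bf (H$^\beta_\nu$)} for all $\beta\le\alpha_*$.

\medskip
Let $\cK$ be the compact set of pairs $k=(\sigma,b)$ with $|\sigma|,|\sigma^{-1}|,|b|\le\kappa$. Put $h:=\eps^{1/\alpha}$, $\omega(k,z):=\eps b+h\sigma z$, $\cA_\sigma f(x):=\cA[f(x+\sigma\cdot)](0)$, and
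$$
\sL_k:=\cA_\sigma+b\cdot\nabla,\qquad
\sL^\eps_kf:=\frac1\eps\int\big(f(\cdot+\omega(k,z))-f\big)\nu(\dif z),\qquad T_k:=\sL^\eps_k-\sL_k.
$$
These operators commute with translations. For $\alpha<2$, the operator $\cA_\sigma$ integrates second differences against a multiple of $|\det\sigma|^{-1}|\sigma^{-1}z|^{-d-\alpha}$, which is smooth in $\sigma$. Hence, for all $\alpha$,
\begin{equation}\label{Ber}
\|\p_\sigma^m\cA_\sigma f\|\lesssim2^{j\alpha}\|f\|,\qquad\|\p_k^m\sL_kf\|\lesssim2^{j(\alpha+a)}\|f\|,\qquad f\in\cE_j,\ m\le3.
\end{equation}
After multiplying by a cutoff in $k$ that equals $1$ near $\cK$, we may use Taylor's formula in $k$ along any segment.

\begin{lemma}\label{cons}
Assume {\bf (H$^\beta_\nu$)}. Let $\eps^{1/\alpha_*}\le\ell\le2^{-j}$, $f\in\cE_j$, and $k\ne k'$ in $\cK$. Then
\begin{align}
\|T_kf\|+\frac{\|(T_k-T_{k'})f\|}{|k-k'|^{\delta_0}}&\lesssim2^{j\alpha}(\ell2^j)^\beta\|f\|,\label{T}\\
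\frac1\eps\int\big(2^j(\eps+h|z|)\wedge1\big)^2(1+h|z|)^{\frac\alpha2}\nu(\dif z)&\lesssim2^{j\alpha}.\label{mom}
\end{align}
\end{lemma}
\begin{proof}
Let $\|f\|=1$, $\lambda:=2^jh\le2^j\ell\le1$, and $F_k(z):=f(x+\eps b+2^{-j}\sigma z)$. Then
\begin{align*}
T_kf(x)={}&2^{j\alpha}\Big(\lambda^{-\alpha}\int\big(F_k(\lambda z)-F_k(0)\big)\nu(\dif z)-\cA F_k(0)\Big)\\
&+\eps\int_0^1\big(b\cdot\nabla\cA_\sigma f+(1-v)(b\cdot\nabla)^2f\big)(x+v\eps b)\dif v.
\end{align*}
The derivatives of $F_k$ are $O(1)$, and those of $F_k-F_{k'}$ are $O(1\wedge|k-k'|(1+|z|))$. So {\bf (H$^\beta_\nu$)} controls the first line. The second line and its derivative in $k$ are bounded by a multiple of
$$
\eps\big(2^{j(1+\alpha)}+4^j\big)\lesssim2^{j\alpha}\eps2^{j\alpha_*}\le2^{j\alpha}(\ell2^j)^\beta.
$$
This proves \eqref{T}. Taking $f=1-\e^{-|z|^2}$ in {\bf (H$^\beta_\nu$)} gives $\int(|\lambda z|^2\wedge1)\nu(\dif z)\lesssim\lambda^\alpha$, and in particular $\nu(|z|>R)\lesssim R^{-\alpha}$. Since $\eps4^j\le2^{j\alpha}$, \eqref{mom} follows.
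\end{proof}

\section{Schauder estimates for the backward equation}\label{S3}

In this section we assume {\bf (H$^\beta_K$)} and put $k_s(x):=K[s,x,\mu_s]$. A function in a subscript is evaluated at the current point, so that $\sL_{k_s}f(x)=(\sL_{k_s(x)}f)(x)$. We freeze the coefficients along characteristics, as in \cite{CMP}, within each Littlewood-Paley block, as in \cite{HWZ}; see also \cite{LZ}. We give the proof because we need bounds that are pointwise in time and include negative regularity. Put
$$
\delta_1:=\tfrac12(\beta\wedge1-a)\in(0,\tfrac\alpha2],\qquad M_{ij}:=2^{j(\alpha-2\delta_1)-(i-j)^+\beta}.
$$

\begin{lemma}\label{com}
Let $D_k$ be $\sL_k$ or a component of $\p_k\sL_k$. Suppose that $\int|q(y)|(1+2^i|y|)^2\dif y\le1$, and that $\hat q$ vanishes for $|\xi|\ge3\cdot2^{i-1}$ and is constant for $|\xi|\le2^{i-1}$. Then
$$
\Big|\int q(y-x)\big(D_{k_s(y)}-D_{k_s(x)}\big)\Delta_jf(y)\dif y\Big|\lesssim M_{ij}\|\Delta_jf\|.
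$$
\end{lemma}
\begin{proof}
Let $\|\Delta_jf\|=1$. By \eqref{Ber}, the integral is $O(2^{j(\alpha+a)-i(\beta\wedge1)})$. This settles the case $|i-j|\le2$, and the case $i\ge j$, $\beta\le1$.

Let $i\ge j+3$ and $\beta>1$. Expand $y\mapsto D_{k_s(y)}$ to first order at $x$. The linear term contributes nothing, since $\nabla\hat q=0$ near the spectrum of $\Delta_jf$. The remainder contributes $O(2^{j(\alpha+a)-i\beta})$.

Let $j\ge i+3$ and $g:=D_{k_s}\Delta_jf$. By the spectral supports, the integral equals $\int q(y-x)S_{j-2}g(y)\dif y$. If $\rho$ is the kernel of $S_{j-2}$, then $S_{j-2}\Delta_j=0$ gives
\begin{equation}\label{lowf}
S_{j-2}g(x')=\int\rho(y-x')\big(D_{k_s(y)}-D_{k_s(x')}\big)\Delta_jf(y)\dif y.
\end{equation}
By the first estimate, this is $O(2^{j(\alpha+a-\beta\wedge1)})$.
\end{proof}

For a small fixed $c>0$, let
$$
w_j(\tau):=2^{j\alpha}\e^{-c2^{j\alpha}\tau}+\tau^{-1+\delta_1/\alpha}.
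$$
Then, for $\tau\in(0,T]$ and $\delta\in(0,\delta_1]$,
\begin{equation}\label{w}
\int_0^Tw_j(v)\dif v\lesssim1,\qquad w_j(\tau)\lesssim\tau^{-1},\qquad\sum_j2^{-j\delta}w_j(\tau)\lesssim\tau^{-1+\delta/\alpha}.
\end{equation}

\begin{proposition}\label{sch}
There are Markov kernels $P_{s,t}$ such that, whenever $\|\varphi\|_\beta<\infty$, the function $u(s):=P_{s,t}\varphi$ solves $\p_su+\sL_{k_s}u=0$, $u(t)=\varphi$, in integrated form. For $\theta\in[-\delta_1,\beta]$,
\begin{align}
\|\Delta_ju(s)\|&\lesssim2^{-j\theta}\big(1\wedge2^{-j\alpha}w_j(t-s)\big)\|\varphi\|_\theta,\label{S}\\
\sum_jM_{ij}\|\Delta_ju(s)\|&\lesssim2^{-i\theta}(t-s)^{-1+\delta_1/\alpha}\|\varphi\|_\theta.\label{SM}
\end{align}
Moreover, for bounded uniformly continuous $f$ and $\delta\in(0,\delta_1]$,
\begin{equation}\label{reg}
|\<\mu_t,f\>|\lesssim t^{-\delta/\alpha}\|f\|_{-\delta}.
\end{equation}
\end{proposition}
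\begin{proof}
({\it Step 1}). Let $\varphi\in C_b^\infty$ with $\|\varphi\|_\theta=1$, and add $\vartheta\Delta$ to the operator, where $\vartheta\in(0,1]$. The equation then has a solution with two bounded space derivatives. For $\alpha=2$ this is the Schauder theorem for uniformly elliptic operators whose coefficients are bounded, measurable in time and H\"older in space \cite{KP}. For $\alpha<2$ it follows by Picard iteration with the heat semigroup, since $\sL_{k_s}$ has order $\alpha\vee1<2$.

Fix $i\ge1$ and $(s,x)$. Let $x_v$ be any solution of $\dot x_v=b[v,x_v,\mu_v]$, $x_s=x$, and put $\sigma_v:=\sigma[v,x_v,\mu_v]$. Define $q_v$ by
$$
\hat q_v(\xi):=\chi_i(\xi)\exp\Big(-\int_s^v\big(c_*|\sigma_{v'}^*\xi|^\alpha+\vartheta|\xi|^2\big)\dif v'\Big).
$$
Rescaling $\xi$ by $2^i$ and differentiating gives $\int|q_v(y)|(1+2^i|y|)^2\dif y\lesssim\e^{-c2^{i\alpha}(v-s)}$, uniformly in $\vartheta$. By differentiating $\int q_v(y-x_v)u(v,y)\dif y$ in $v$, we obtain
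$$
\Delta_iu(s,x)=\int q_t(y-x_t)\varphi(y)\dif y+\int_s^t\!\!\int q_v(y-x_v)\big(\sL_{k_v(y)}-\sL_{k_v(x_v)}\big)u(v,y)\dif y\dif v.
$$
Put $V(v):=\sum_j2^{j(\alpha-\delta_1+\theta)}\|\Delta_ju(v)\|$. Since $2^{i\theta}M_{ij}\le2^{j(\alpha-\delta_1+\theta)}$, Lemma \ref{com} yields
\begin{equation}\label{V}
2^{i\theta}\|\Delta_iu(s)\|\lesssim\e^{-c2^{i\alpha}(t-s)}+\int_s^t\e^{-c2^{i\alpha}(v-s)}V(v)\dif v.
\end{equation}
For $i=0$, we get \eqref{V} by applying $\Delta_0$ to the equation and using Lemma \ref{com}. Multiplying by $2^{i(\alpha-\delta_1)}$ and summing, we find
$$
V(s)\lesssim(t-s)^{-1+\delta_1/\alpha}+\int_s^t(v-s)^{-1+\delta_1/\alpha}V(v)\dif v.
$$
If $\theta\le0$, then $V$ is bounded a priori. If $\theta>0$, first replace each weight $2^{j\theta}$ by $2^{(j\wedge J)\theta}$. This makes $V$ bounded and preserves the inequalities, and we then let $J\to\infty$. Gronwall's inequality gives $V(s)\lesssim(t-s)^{-1+\delta_1/\alpha}$, hence \eqref{SM}. Inserting this in \eqref{V} gives \eqref{S}, after decreasing $c$.

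({\it Step 2}). By \eqref{S} with $\theta=\beta>a$, the series $\sum_j\sL_{k_s}\Delta_ju(s)$ has an integrable majorant independent of $\vartheta$. Each $\Delta_ju$ is equicontinuous in $(s,x)$. So along a sequence $\vartheta\to0$ we obtain a solution that satisfies the same estimates. By Lemma \ref{com} and \eqref{SM},
\begin{equation}\label{C}
\|(\sL_{k_s}S_J-S_J\sL_{k_s})u(s)\|\lesssim2^{-J\theta}(t-s)^{-1+\delta_1/\alpha}\|\varphi\|_\theta.
\end{equation}
Let $Y$ be a weak solution of the linear SDE with coefficients $k_v$ and $Y_s=x$; one exists since $k_v$ is bounded and continuous. Applying It\^o's formula to $S_Ju$ and letting $J\to\infty$ gives $u(s,x)=\mE\varphi(Y_t)$. Thus $P_{s,t}$ is a Markov kernel, and in the same way $\mu_t=\mu_0P_{0,t}$. General $\varphi$ are approximated by $S_J\varphi$. Finally, \eqref{S} and \eqref{w} give
$$
|\<\mu_t,f\>|\le\|P_{0,t}f\|\lesssim\|f\|_{-\delta}\sum_j2^{j\delta}\big(1\wedge(2^{j\alpha}t)^{-1}\big)\lesssim t^{-\delta/\alpha}\|f\|_{-\delta}
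$$
for smooth $f$, and \eqref{reg} follows by approximation.
\end{proof}

\section{Propagation of chaos for the particle approximation}\label{S4}

In this section we assume {\bf (H$^\beta_K$)} and {\bf (H$^\beta_\nu$)}. Fix $\gamma\ge\beta$ with $\gamma>2a$, and put
$$
\ell:=\eps^{1/\alpha_*}\vee N^{-1/\gamma},\qquad2^n\le\ell^{-1}<2^{n+1}.
$$
Our goal is an error of order $\ell^\beta$. Since $a\vee\frac\beta2<\beta\wedge(\gamma-a)$, we can fix $\theta_1,\theta_2$ with
\begin{equation}\label{th}
a<\theta_1<\tfrac\gamma2,\qquad\theta_1\vee\tfrac\beta2<\theta_2<\beta\wedge(\gamma-a).
\end{equation}
Set
$$
A_j:=N^{-\frac12}2^{j\theta_1},\qquad B_j:=(\ell2^j)^{\theta_2},\qquad\zeta:=A_0+B_0.
$$
Then $\zeta^2\lesssim\ell^\beta$, and $A_j+B_j\lesssim(\ell2^j)^{\theta_1}$ for $j\le n$.

For a random variable $Y$ and a number $y$, we write $Y\prec y$ if, for all $p\ge1$ and $m\ge0$, the bound $\|Y\|_{L^p}\le C_{p,m}y$ holds whenever at most $m$ of the initial positions are replaced by arbitrary deterministic points. The constants must be uniform in $N,\eps,\mu_0$, the times and the indices. This relation is preserved by products, averages and integrals.

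\subsection{Decomposition of the empirical measure}
The first lemma allows a test function to depend on the particles themselves.

\begin{lemma}\label{eval}
Let $Y_w$, $w\in(\mR^d)^m\times\cK$, be a continuous random field with $Y_w\prec1$ and $Y_w-Y_{w'}\prec\Lambda|w-w'|^c$, where $\Lambda\ge1$. Let $W=(X^{r_1}_s,\dots,X^{r_m}_s,k)$, where $k$ is any $\cK$-valued random variable. Then $Y_W\prec\Lambda^\delta$ for every $\delta>0$. The same holds with $X^r_{s-}$ in place of $X^r_s$.
\end{lemma}
\begin{proof}
Let $U(x):=(1+|x|^2)^{\alpha/4}$. By the symmetry of $\nu$ and \eqref{mom}, $|\sL^\eps_kU|\lesssim1$. It\^o's formula then gives $\mE|X^r_s-X^r_0|^{\alpha/2}\lesssim1$, for arbitrary initial positions.

Condition on $x_0:=(X^{r_1}_0,\dots,X^{r_m}_0)$. For $z\in\mZ^{md}$, let $Y^*_z$ be the supremum of $|Y_w|$ over $(x_0+z+[0,1]^{md})\times\cK$. For $\delta\le1$ we have $Y_w-Y_{w'}\prec\Lambda^\delta|w-w'|^{c\delta}$, so Kolmogorov's chaining estimate gives $Y^*_z\prec\Lambda^\delta$. Given $p$, put $\iota:=\alpha/(4p)$. Then
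$$
|Y_W|\lesssim\Big(1+\sum_{i\le m}|X^{r_i}_s-X^{r_i}_0|\Big)^\iota\sup_z(1+|z|)^{-\iota}Y^*_z.
$$
The first factor is bounded in $L^{2p}$. The second is $O(\Lambda^\delta)$ in $L^{p'}$ for every $p'>md/\iota$, as we see by bounding its $p'$-th power by a sum over $z$.
\end{proof}

Put $\eta_s:=\mu^N_s-\mu_s$ and $k^N_s(x):=K[s,x,\mu^N_s]$. For fixed $t$, let
$$
Q_s:=S_nP_{s,t},\qquad C_s:=(\sL_{k_s}S_n-S_n\sL_{k_s})P_{s,t},
$$
so that $\p_sQ_s\varphi+\sL_{k_s}Q_s\varphi=C_s\varphi$. Let $\tilde\cH^r$ be the compensated measure and $\omega^r_v(z):=\omega(k^N_{v-}(X^r_{v-}),z)$. For $s\le t$ define
$$
G_{s,t}(\varphi):=\<\eta_0,Q_0\varphi\>+\frac1N\sum_r\int_0^s\!\!\int\big[Q_v\varphi(X^r_{v-}+\omega^r_v(z))-Q_v\varphi(X^r_{v-})\big]\tilde\cH^r(\dif v,\dif z).
$$
Since $\cH^r$ has finite intensity, $G_{s,t}$ is a finite signed measure for each realization. Put $G_t:=G_{t,t}$ and $R_t:=\eta_t-G_t$. Applying It\^o's formula to $Q_s\varphi$, along \eqref{CP} and along \eqref{MV}, gives $R_t=R'_t+R''_t$, where
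\begin{align}
R'_t(\varphi)&:=\<\eta_t,\varphi-S_n\varphi\>+\int_0^t\Big(\<\eta_s,C_s\varphi\>+\<\mu^N_s,T_{k^N_s}Q_s\varphi\>\Big)\dif s,\label{R1}\\
R''_t(\varphi)&:=\int_0^t\<\mu^N_s,(\sL_{k^N_s}-\sL_{k_s})Q_s\varphi\>\dif s.\label{R2}
\end{align}

We estimate stochastic integrals by Kunita's inequality \cite[Theorem 4.4.23]{Ap}. For $p\ge2$ and predictable $f^r$, with $\pi:=\eps^{-1}\dif s\,\nu(\dif z)$ on $[0,t]\times\mR^d$, it reads
\begin{equation}\label{Ku}
\mE\Big|\sum_r\int f^r\dif\tilde\cH^r\Big|^p\lesssim\mE\Big(\sum_r\int|f^r|^2\dif\pi\Big)^{\frac p2}+\mE\sum_r\int|f^r|^p\dif\pi.
\end{equation}
For $l\le n$, put
$$
\Gamma_l(s,z):=\big(2^l(\eps+h|z|)\wedge1\big)\,2^{-l\theta_1}\big(1\wedge2^{-l\alpha}w_l(t-s)\big).
$$
By \eqref{S}, the increment of $\Delta_lP_{s,t}\varphi$ over a jump $\omega(k,z)$ is $O(\Gamma_l(s,z)\|\varphi\|_{\theta_1})$. By \eqref{mom} and \eqref{w},
\begin{equation}\label{Ga}
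\Gamma_l\le2^{-l\theta_1},\qquad\int\Gamma_l^2\,(1+h|z|)^{\frac\alpha2}\dif\pi\lesssim2^{-2l\theta_1}.
\end{equation}

\begin{lemma}\label{first}
We have
\begin{equation}\label{G}
G_{s,t}(\varphi)\prec N^{-\frac12}\|\varphi\|_{\theta_1},\qquad(k^N_t-k_t)(X^r_t)\prec\zeta,\qquad(k^N_t-k_t)(x)\prec\zeta.
\end{equation}
For $j\le n$ there is a random variable $\rho_j\prec A_j+B_j$ such that $|R_t(\varphi)|\le\rho_j\|\varphi\|$ for all $\varphi\in\cE_j$ simultaneously.
\end{lemma}
\begin{proof}
The first bound follows from the independence of the initial positions, \eqref{Ku} and \eqref{Ga}. By \eqref{C}, \eqref{T}, \eqref{S} and $\theta_2<\beta$,
$$
|R'_t(\varphi)|\lesssim\Big(\ell^{\theta_2}+\sum_{l\le n}(\ell2^l)^\beta2^{-l\theta_2}\Big)\|\varphi\|_{\theta_2}\lesssim\ell^{\theta_2}\|\varphi\|_{\theta_2}.
$$
By \eqref{S}, \eqref{w} and $\theta_1>a$,
\begin{equation}\label{Lu}
\sum_l2^{l(\alpha+a)}\|\Delta_lP_{s,t}\varphi\|\lesssim(t-s)^{-1+c}\|\varphi\|_{\theta_1}.
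\end{equation}
Hence \eqref{Ber} gives
$$
|R''_t(\varphi)|\lesssim\Xi_t\|\varphi\|_{\theta_1},\qquad\Xi_t:=\int_0^t(t-s)^{-1+c}\<\mu^N_s,|k^N_s-k_s|\>\dif s.
$$
Taking $\varphi=K(t,x,\cdot)$ componentwise, we obtain for all $x$ simultaneously
$$
|(k^N_t-k_t)(x)|\lesssim|G_t(K(t,x,\cdot))|+\ell^{\theta_2}+\Xi_t.
$$
Since $\theta_1<\beta$, the map $x\mapsto K(t,x,\cdot)$ is H\"older continuous in $\|\cdot\|_{\theta_1}$. So Lemma \ref{eval} gives $G_t(K(t,X^r_t,\cdot))\prec N^{-1/2}$. The bounded function $\xi(t):=\max_r\|(k^N_t-k_t)(X^r_t)\|_{L^p}$ therefore satisfies
$$
\xi(t)\lesssim\zeta+\int_0^t(t-s)^{-1+c}\xi(s)\dif s.
$$
Thus $\xi\lesssim\zeta$ and $\Xi_t\prec\zeta$, which proves \eqref{G}. We may take $\rho_j:=C(B_j+2^{j\theta_1}\Xi_t)$.
\end{proof}

Next we estimate expressions that are quadratic in $\eta_t$.

\begin{lemma}\label{quad}
Let $i,j\le n$. Suppose that $\|H\|\le1$, and that $H(\cdot,y)\in\cE_i$ and $H(x,\cdot)\in\cE_j$ for all $x,y$. Then $|\<R_t\otimes R_t,H\>|\le\rho_i\rho_j$, and for every $\delta>0$,
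$$
\Pi(H):=\<\eta_t\otimes\eta_t-R_t\otimes R_t,H\>\prec A_iA_j+\ell^{-\delta}(A_iB_j+B_iA_j).
$$
\end{lemma}
\begin{proof}
The first claim follows by applying Lemma \ref{first} in each variable. For the second, we treat $R_t\otimes G_t$ and $G_t\otimes G_t$; the term $G_t\otimes R_t$ is symmetric.

({\it Step 1}). Each operator $D$ in the following table satisfies, for $f\in\cE_i$ with $\|f\|\le1$,
$$
\|Df\|\lesssim D_0,\qquad(x,k)\mapsto Df(x)\ \text{ is H\"older with constant }\lesssim\Lambda D_0.
$$
Here $l\le n$ and $\tau:=t-s$.
$$
\begin{array}{l|l|l}
Df&D_0&\Lambda\\\hline
f-S_nf&B_i&\ell^{-3}\\
C_sf&B_i\tau^{-1+c}&\ell^{-3}\\
T_k\Delta_lP_{s,t}f&B_i(\ell2^l)^{\beta-\theta_2}w_l(\tau)&\ell^{-3}\\
\p_k\sL_k\Delta_lP_{s,t}f&2^{i\theta_1}2^{-l(\theta_1-a)}w_l(\tau)&2^l\\
\Delta_lP_{s,t}f(\cdot+\omega(k,z))-\Delta_lP_{s,t}f&2^{i\theta_1}\Gamma_l(s,z)&2^l(1+h|z|)
\end{array}
$$
These bounds follow from \eqref{Ber}, \eqref{T}, \eqref{S}, \eqref{C} and Bernstein's inequality. For the H\"older constant of $C_sf$, estimate the two terms of the commutator separately, using \eqref{Lu}.

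Let $D$ act on the variable $x$ of $H$. As a function of $y$, $DH(x,y)$ belongs to $\cE_j$. By \eqref{G} and Lemma \ref{eval}, for $v\le t$,
\begin{equation}\label{DG}
G_{v,t}\big(DH(x,\cdot)\big)\prec\Lambda^\delta D_0A_j,
\end{equation}
even if $x$ is the position of a particle and $k\in\cK$ is random.

({\it Step 2}). We have $\<R_t\otimes G_t,H\>=R_t(f)$ with $f(x):=G_t(H(x,\cdot))$. By Fubini's theorem, $Df(x)=G_t(DH(x,\cdot))$. The first three rows and \eqref{R1} give $R'_t(f)\prec\ell^{-\delta}B_iA_j$. In \eqref{R2}, write
$$
\sL_{k^N_s}-\sL_{k_s}=(k^N_s-k_s)\cdot\int_0^1\p_k\sL_{k_s+v(k^N_s-k_s)}\dif v.
$$
The intermediate coefficients lie in $\cK$ by {\bf (H$^\beta_K$)}. The fourth row with $\delta<\theta_1-a$, together with \eqref{G}, gives $R''_t(f)\prec\zeta2^{i\theta_1}A_j\lesssim(A_i+B_i)A_j$.

({\it Step 3}). The process $s\mapsto G_{s,t}$ has finite variation. By the product rule,
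$$
\<G_t\otimes G_t,H\>=\<\eta_0\otimes\eta_0,(Q_0\otimes Q_0)H\>+\sum_{s\le t}\<\Delta G_{s,t}\otimes\Delta G_{s,t},H\>+I_1+I_2,
$$
where $I_1:=\int_0^t\<\dif G_{s,t}\otimes G_{s-,t},H\>$ and $I_2$ is its mirror image.

The first term is a degenerate $V$-statistic with bounded kernel. Its diagonal and the deterministic initial positions contribute $O(1/N)$. Two applications of Burkholder's inequality show that the rest is $\prec1/N$.

By the last row, used in both variables, the sum over jumps is at most
$$
CN^{-2}2^{(i+j)\theta_1}\sum_r\int\Big(\sum_l\Gamma_l\Big)^2\dif\cH^r.
$$
This is $\prec A_iA_j$, by \eqref{Ga} and \eqref{Ku}.

Finally, $I_1=\frac1N\sum_r\int f^r\dif\tilde\cH^r$ with predictable $f^r$. By the last row and \eqref{DG},
$$
f^r(s,z)\prec2^{i\theta_1}A_j\Gamma'(s,z),\qquad\Gamma':=(1+h|z|)^\delta\sum_l2^{l\delta}\Gamma_l.
$$
Given $p\ge2$, take $\delta<\theta_1$ with $p\delta\le\alpha/2$. Then \eqref{Ga} gives $\int(\Gamma'^2+\Gamma'^p)\dif\pi\lesssim1$. By \eqref{Ku} and Minkowski's inequality, $\|I_1\|_{L^p}\lesssim N^{-1/2}2^{i\theta_1}A_j=A_iA_j$. The same holds for $I_2$.
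\end{proof}

Thus $\<\eta_t\otimes\eta_t,H\>\prec\Theta_{ij}:=A_iA_j+B_iB_j+\ell^{-\delta}(A_iB_j+B_iA_j)$. The choice \eqref{th} makes these bounds summable.

\begin{lemma}\label{sum}
For sufficiently small $\delta>0$,
$$
\sum_{j\le n}2^{-j\beta}\big(B_j^2+2^{j\delta}A_j^2+\ell^{-2\delta}A_jB_j\big)\lesssim\ell^\beta,\qquad
\sum_{i,j\le n}2^{-i(\beta-a)-j\beta}\,\Theta_{i\vee j,j}\lesssim\ell^\beta.
$$
\end{lemma}
\begin{proof}
Recall that $N^{-1}\le\ell^\gamma$, $\ell2^j\le1$ and $n\lesssim|\log\ell|$. The first bound follows from $2\theta_2>\beta$ and
\begin{align*}
2^{-j\beta}A_j^2&\le\ell^\beta(\ell2^j)^{\gamma-\beta}2^{-j(\gamma-2\theta_1)},\\
2^{-j\beta}A_jB_j&\le\ell^\beta(\ell2^j)^{\gamma/2+\theta_2-\beta}2^{-j(\gamma/2-\theta_1)}\le\ell^{\beta+c}.
\end{align*}
For the second, note that $\Theta_{i\vee j,j}\le2^{(i-j)^+\theta_2}\Theta_{jj}$ and
$$
\sum_{i\le n}2^{-i(\beta-a)+(i-j)^+\theta_2}\lesssim1+(n+1)\ell^{\beta-a}B_j^{-1}.
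$$
The term $1$ is covered by the first bound. Since $\Theta_{jj}\lesssim\ell^{-\delta}(A_j^2+B_j^2)$, it remains to observe that, by \eqref{th},
\[
\sum_{j\le n}2^{-j\beta}\big(A_j^2B_j^{-1}+B_j\big)\lesssim\ell^{\gamma-\theta_2}+\ell^{\theta_2}\lesssim\ell^{a+c}.\qedhere
\]
\end{proof}

\subsection{Rate of convergence}
Using $\theta=\beta$ in the proof of Lemma \ref{first} bounds $R'_t$ only by $(n+1)\ell^\beta$. The regularity \eqref{reg} of $\mu_s$ removes the logarithm.

\begin{lemma}\label{nolog}
We have $R'_t(\varphi)\prec\ell^\beta\|\varphi\|_\beta$.
\end{lemma}
\begin{proof}
Let $\|\varphi\|_\beta=1$. The first two terms of \eqref{R1} are $O(\ell^\beta)$, by \eqref{C}. Replacing $k^N_s$ by $k_s$ in the third costs $\prec(n+1)\ell^\beta\zeta^{\delta_0}\lesssim\ell^\beta$, by \eqref{T} and \eqref{G}. It remains to estimate
$$
\sum_{j\le n}\int_0^t\<\mu_s+\eta_s,F_j\>\dif s,\qquad F_j:=T_{k_s}\Delta_jP_{s,t}\varphi.
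$$
Put $y_j:=\ell^\beta w_j(t-s)$ and $\delta:=\min\{\delta_0(\beta\wedge1),\delta_1,\theta_1\}$. By \eqref{T} and \eqref{S},
$$
\|F_j\|\lesssim y_j,\qquad|F_j(x)-F_j(x')|\lesssim y_j(2^j|x-x'|)^\delta.
$$
For $j\ge3$, identity \eqref{lowf} with $T_k$ in place of $D_k$ gives $\|S_{j-2}F_j\|\lesssim2^{-j\delta}y_j$. Together these bounds imply
$$
\|\Delta_iF_j\|\lesssim2^{-|i-j|\delta}y_j,\qquad i\ge0.
$$
Hence $|\<\mu_s,F_j\>|\lesssim s^{-\delta/\alpha}2^{-j\delta}y_j$, by \eqref{reg}. For $f\in\cE_i$ we have $\<\eta_s,f\>\prec(\ell2^i)^{\delta/2}\|f\|$; this follows from Lemma \ref{first} if $i\le n$, and is trivial otherwise. So $\<\eta_s,F_j\>\prec(\ell2^j)^{\delta/2}y_j$. By \eqref{w}, the total is
\[
\prec\ell^\beta\int_0^ts^{-\delta/\alpha}(t-s)^{-1+\delta/\alpha}\dif s+\ell^\beta\sum_{j\le n}(\ell2^j)^{\delta/2}\lesssim\ell^\beta.\qedhere
\]
\end{proof}

Define the linearized interaction by
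$$
\Phi^n_{s,t}\varphi(y):=\int g_s(x)\cdot K(s,x,y)\mu_s(\dif x),\qquad g_s:=(\p_k\sL)_{k_s}Q_s\varphi.
$$
By \eqref{Ber} and \eqref{Lu},
\begin{equation}\label{Phi}
\|g_s\|+\|\Phi^n_{s,t}\varphi\|_\beta\lesssim(t-s)^{-1+c}\|\varphi\|_\beta.
\end{equation}

\begin{proposition}\label{lin}
We have
$$
\<\eta_t,\varphi\>-G_t(\varphi)-\int_0^t\<\eta_s,\Phi^n_{s,t}\varphi\>\dif s\prec\ell^\beta\|\varphi\|_\beta.
$$
\end{proposition}
\begin{proof}
Let $\|\varphi\|_\beta=1$. By Lemma \ref{nolog}, only $R''_t$ needs attention. Expand \eqref{R2} to first order in $k^N_s-k_s$. By \eqref{Ber}, \eqref{Lu} and \eqref{G}, the Taylor remainder is $\prec\zeta^2\lesssim\ell^\beta$. The linear term is the time integral of
$$
\<\mu^N_s,g_s\cdot(k^N_s-k_s)\>=\<\eta_s,\Phi^n_{s,t}\varphi\>+\<\eta_s\otimes\eta_s,g_s(x)\cdot K(s,x,y)\>.
$$
We show that the last term contributes $\prec\ell^\beta$. By Lemma \ref{com}, \eqref{S} and \eqref{SM},
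$$
\|\Delta_ig_s\|\lesssim2^{i(\alpha+a)}\|\Delta_iP_{s,t}\varphi\|+\sum_lM_{il}\|\Delta_lP_{s,t}\varphi\|\lesssim2^{-i(\beta-a)}w_i(t-s).
$$
So $\int_0^t\|g_s-S_ng_s\|\dif s\lesssim\ell^{\beta-a}$. By \eqref{G}, replacing $g_s$ by $S_ng_s$ costs $\prec\ell^{\beta-a}\zeta\lesssim\ell^\beta$.

Let $K_j$ be the Littlewood-Paley blocks of $K(s,\cdot,\cdot)$ on $\mR^{2d}$, so that $\|K_j\|\lesssim2^{-j\beta}$. The blocks with $j>n$ contribute $O(\ell^\beta)$, by \eqref{Phi}. For $i,j\le n$, the function $\Delta_ig_s(x)\cdot K_j(x,y)$ lies in $\cE_{i\vee j}$ in $x$ and in $\cE_j$ in $y$. By Lemma \ref{quad}, its contribution is $\prec2^{-i(\beta-a)-j\beta}\Theta_{i\vee j,j}$. Lemma \ref{sum} completes the proof.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\alpha\in(0,2]$ and $a<\beta\le\alpha_*$, and assume {\bf (H$^\beta_K$)} and {\bf (H$^\beta_\nu$)}. Let $\gamma\ge\beta$ with $\gamma>2a$. For all $T>0$ and $m,p\ge1$ there is a constant $C$, independent of $\mu_0$, such that for all $N\ge m$, $\eps\in(0,1]$ and $t\le T$,
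\begin{align}
d_\beta\big(\Law(X^1_t,\dots,X^m_t),\mu_t^{\otimes m}\big)&\le C\big(\eps^{\beta/\alpha_*}+N^{-\beta/\gamma}\big),\label{M1}\\
\|\<\mu^N_t-\mu_t,\varphi\>\|_{L^p}&\le C\big(\eps^{\beta/\alpha_*}+N^{-1/2}\big)\|\varphi\|_{C^\beta}.\label{M2}
\end{align}
In particular, $\gamma=\alpha_*$ gives \eqref{rate}, and $\gamma=\beta$ is allowed if $\beta>2a$.
\end{theorem}
\begin{proof}
Put $e(t):=\sup_{\|\varphi\|_\beta\le1}|\mE\<\eta_t,\varphi\>|$. Since $\mE G_t(\varphi)=0$, Proposition \ref{lin} and \eqref{Phi} give
$$
e(t)\lesssim\ell^\beta+\int_0^t(t-s)^{-1+c}e(s)\dif s.
$$
So $e\lesssim\ell^\beta$, which is \eqref{M1} for $m=1$. The same argument in $L^p$, using \eqref{G}, gives
\begin{equation}\label{Lp}
\|\<\eta_t,\varphi\>\|_{L^p}\lesssim(N^{-1/2}+\ell^\beta)\|\varphi\|_\beta.
\end{equation}
With $\gamma=2\beta$, this is \eqref{M2}.

Now let $\|F\|_{C^\beta(\mR^{md})}\le1$. By exchangeability,
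$$
\mE F(X^1_t,\dots,X^m_t)=\mE\<(\mu^N_t)^{\otimes m},F\>+O(1/N).
$$
Up to an error $O(\ell^\beta)$, we may replace $F$ by the sum of its blocks $F_j$ with $j\le n$. Telescoping twice, and dropping the index $t$,
$$
(\mu^N)^{\otimes m}-\mu^{\otimes m}=\sum_r\mu^{\otimes(r-1)}\otimes\eta\otimes\mu^{\otimes(m-r)}
+\sum_{r<r'}\mu^{\otimes(r-1)}\otimes\eta\otimes\mu^{\otimes(r'-r-1)}\otimes\eta\otimes(\mu^N)^{\otimes(m-r')}.
$$
The first sum is covered by the case $m=1$. Test a term of the second sum against $F_j$. The result is an average of $\<\eta\otimes\eta,H_W\>$ over tuples $W$ of particle positions. Here $H_w$ lies in $\cE_j$ in both variables, $\|H_w\|\lesssim2^{-j\beta}$, and $\|\nabla_wH_w\|\lesssim2^{j-j\beta}$. The bound for $R\otimes R$ in Lemma \ref{quad} holds pathwise, and Lemma \ref{eval} applies to the field $\Pi(H_w)$. Hence
$$
\<\eta\otimes\eta,H_W\>\prec2^{-j\beta}\big(B_j^2+2^{j\delta}A_j^2+\ell^{-2\delta}A_jB_j\big).
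$$
Summing by Lemma \ref{sum} proves \eqref{M1}.
\end{proof}

The rates \eqref{Lip} follow from Example 1, with $\beta=1\wedge(2-\alpha)$ for $\alpha<2$ and $\beta=1$ for $\alpha=2$. The law of Example 2 allows $\beta=1$ for every $\alpha<2$.

\begin{corollary}\label{class}
Assume {\bf (H$^\beta_K$)}, and let $\gamma$ be as above. The system \eqref{PS} has a weak solution, unique if $\beta\ge1$, such that
$$
\sup_{t\le T}d_\beta\big(\Law(\bar X^1_t,\dots,\bar X^m_t),\mu_t^{\otimes m}\big)\le CN^{-\beta/\gamma}.
$$
In particular, the rate is $1/N$ if $\beta>2(1-\alpha)^+$.
\end{corollary}
\begin{proof}
Take an admissible $\nu$ from Example 1 or 2, fix $N$, and let $\eps\to0$. By \eqref{mom} and Aldous' criterion, the laws of \eqref{CP} are tight. The generators converge by {\bf (H$^\beta_\nu$)}, and the coefficients are bounded and continuous in space. So every limit point solves \eqref{PS}. It has no fixed time of discontinuity, and \eqref{M1} passes to the limit. For $\beta\ge1$ the coefficients of \eqref{PS} are Lipschitz, which gives uniqueness.
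\end{proof}

\subsection{Gaussian fluctuations}
Define $\Phi_{s,t}$ like $\Phi^n_{s,t}$, with $P_{s,t}$ in place of $Q_s$. It also satisfies \eqref{Phi}. Given $t$ and $\varphi\in C^\beta$, Picard iteration therefore solves the first of the equations
$$
\psi_s=\Phi_{s,t}\varphi+\int_s^t\Phi_{s,v}\psi_v\dif v,\qquad U(s):=P_{s,t}\varphi+\int_s^tP_{s,v}\psi_v\dif v,
$$
with $\|\psi_s\|_\beta\lesssim(t-s)^{-1+c}$. The function $U$ solves the backward linearized equation. Put $U_J:=S_JU$ and
$$
V_J:={\rm Var}_{\mu_0}\big(U_J(0)\big)+\int_0^t\big\<\mu_s,\sL_{k_s}(U_J^2)(s)-2U_J(s)\sL_{k_s}U_J(s)\big\>\dif s.
$$

\begin{theorem}\label{CLT}
Under the assumptions of Theorem \ref{main}, let $N\to\infty$ and $\sqrt N\eps^{\beta/\alpha_*}\to0$. Then $V:=\lim_JV_J$ exists, and $\sqrt N\<\mu^N_t-\mu_t,\varphi\>$ converges in law to the centered Gaussian with variance $V$.
\end{theorem}
\begin{proof}
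Choose $\gamma\in(\beta\vee2a,2\beta)$, so that $\ell^\beta=o(N^{-1/2})$. By \eqref{S} and $\beta-a\ge2\delta_1$,
$$
\|(\Phi_{s,t}-\Phi^n_{s,t})\varphi\|_\beta\lesssim\ell^{\delta_1}(t-s)^{-1+c}\|\varphi\|_\beta.
$$
By \eqref{Lp}, Proposition \ref{lin} thus holds with $\Phi$ in place of $\Phi^n$, and with an error $o(N^{-1/2})\|\varphi\|_\beta$ in $L^2$. Apply it to $\varphi$ at time $t$ and to $\psi_s$ at time $s$, and integrate in $s$. The equation for $\psi$ gives
$$
\<\eta_t,\varphi\>=G_t(\varphi)+\int_0^tG_s(\psi_s)\dif s+o(N^{-1/2})=Y_n+o(N^{-1/2}).
$$
Here $Y_J$ is given by the formula for $G_t(\varphi)$ with $U_J(v)$ in place of $Q_v\varphi$. By \eqref{Ga}, summed over $J<l\le n$, we have $\sqrt N\|Y_n-Y_J\|_{L^2}\lesssim2^{-J\theta_1}$.

Fix $J$. Reveal the initial positions one at a time, and then run the dynamics. This makes $\sqrt NY_J$ the terminal value of a martingale with jumps $O(N^{-1/2})$ and predictable bracket
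$$
{\rm Var}_{\mu_0}\big(U_J(0)\big)+\int_0^t\big\<\mu^N_s,\sL^\eps_{k^N_s}(U_J^2)(s)-2U_J(s)\sL^\eps_{k^N_s}U_J(s)\big\>\dif s.
$$
By \eqref{T}, \eqref{G} and \eqref{Lp}, the bracket tends to $V_J$ in probability. The martingale central limit theorem \cite[Chapter VIII]{JS} shows that $\sqrt NY_J$ converges to the centered Gaussian with variance $V_J$. The uniform bound on $Y_n-Y_J$ shows that $\sqrt{V_J}$ is a Cauchy sequence, and lets us send $J\to\infty$.
\end{proof}

\section{Optimality of the rates}\label{S5}

In this section $\sigma$ is the identity matrix and $e_1$ is the first basis vector.

\begin{theorem}\label{low}
In {\rm(i)--(iii)}, let $\mu_0=\delta_0$, let $\nu$ satisfy {\bf (H$^\beta_\nu$)}, and let $\eps$ be small.
\begin{enumerate}[\rm(i)]
\item Take $b=0$ if $\alpha\ge1$, and $b=e_1$ if $\alpha<1$. Then $\sup_{t\le T}d_\beta(\Law(X^1_t),\mu_t)\ge c\,\eps^{\beta/\alpha_*}$.
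\item Let $\nu$ be \eqref{lat}, $\alpha\in(1,2)$, $Z_\alpha\ne0$ and $b=0$. The error at time $T$ for the test function $\cos x_1$ is at least $c\,\eps^{(2-\alpha)/\alpha}$.
\item For at least one of $b=0$ and $b=e_1$, the error at time $T$ for the test function $\e^{\i x_1}$ is at least $c\,\eps$.
\item Let $\alpha<1$, $b(t,x,y)=e_1\cos y_1$ and $\mu_0=\frac12(\delta_0+\delta_{\pi e_1})$. For large $N$, the solution of \eqref{PS} satisfies $\sup_{t\le T}d_\beta(\Law(\bar X^1_t),\mu_t)\ge cN^{-\beta/(2a)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $\lambda\le1$, the function $\lambda^\beta\e^{\i x_1/\lambda}$ is bounded in $C^\beta$, uniformly in $\lambda$. Put $\hat\nu(\xi):=\int\cos(\xi z_1)\nu(\dif z)$. Then $\hat\nu(\xi)=1-(c_*+o(1))|\xi|^\alpha$ as $\xi\to0$. For constant $b$,
\begin{equation}\label{cf}
\mE\e^{\i\xi e_1\cdot X^1_t}=\exp\Big(\frac t\eps\big(\e^{\i\eps b_1\xi}\hat\nu(h\xi)-1\big)\Big),\qquad\big|\<\mu_t,\e^{\i\xi x_1}\>\big|=\e^{-c_*t|\xi|^\alpha}.
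\end{equation}

(i) If $\alpha\ge1$, take $t=\eps$ and $\xi=R/h$. The first expression in \eqref{cf} is at least $\e^{-2}$. The second is $\e^{-c_*R^\alpha}$, which is smaller for a large fixed $R$.

If $\alpha<1$, take $\lambda=\eps^{1/(2-\alpha)}$, $t=\lambda^\alpha$ and $\xi=1/\lambda$. With $M:=t/\eps\to\infty$, the modulus of the first expression is
$$
\exp\Big(M\big(\cos(M^{-1/2})\hat\nu(M^{-1/\alpha})-1\big)\Big)\to\e^{-c_*-1/2},
$$
while the second equals $\e^{-c_*}$.

(ii) By Lemma \ref{zeta}, $\eps^{-1}(\hat\nu(h)-1)=-c_*-\frac{c_0Z_\alpha}{2d}h^{2-\alpha}+O(h^{4-\alpha})$. Now use \eqref{cf} with $\xi=1$.

(iii) For $\xi=1$, the moduli in \eqref{cf} for the two schemes have ratio
$$
\exp\big(T\eps^{-1}(\cos\eps-1)\hat\nu(h)\big)=1-\tfrac12T\eps+o(\eps),
$$
whereas the moduli for the two limits are equal.

(iv) Let $Y_t:=\<\bar\mu^N_t,\e^{\i x_1}\>$. Every particle has drift $e_1{\rm Re}\,Y_t$, and
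$$
\dif Y_t=(\i\,{\rm Re}\,Y_t-c_*)Y_t\dif t+\dif M_t,
$$
where $M$ is a martingale with $\mE|M_t|^2\lesssim t/N$. Since $|Y_t|\le1$ and $\mE|Y_0|^2=1/N$, Gronwall's inequality gives $\mE|Y_t-Y_0|^2\lesssim t/N$. The corresponding equation for $\mu_t$ shows that the limiting drift is zero.

Take $\lambda=N^{-1/(2a)}$ and $t=\lambda^\alpha$, so that $t/\lambda=\sqrt N$. Then $e_1\cdot(\bar X^1_t-\bar X^1_0)/\lambda$ converges in law to $e_1\cdot L_1$ plus an independent standard Gaussian, the limit of $\sqrt NY_0$. Choose even integers $\xi$ with $\xi\lambda\to1$. Then
$$
\mE\e^{\i\xi e_1\cdot\bar X^1_t}\to\e^{-c_*-1/2},\qquad\<\mu_t,\e^{\i\xi x_1}\>\to\e^{-c_*},
$$
and the claim follows.
\end{proof}

\begin{remark}
In example {\rm(ii)} the particles are independent, so $\<\mu^N_T,\cos x_1\>$ has variance $O(1/N)$. For $\eps=1/N$ and $\alpha>4/3$, the sequence $\sqrt N\<\mu^N_T-\mu_T,\cos x_1\>$ is therefore not tight. On the other hand, for Lipschitz data and $\eps=1/N$, Theorem \ref{CLT} covers the law \eqref{lat} for all $\alpha<4/3$, and the law of Example 2 for all $\alpha<2$.
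\end{remark}

\begin{remark}
Our results concern time marginals on bounded intervals. Like \cite[Theorem 5.14]{Zh}, they assume bounded coefficients and nondegenerate noise. The lower bounds {\rm(i)} and {\rm(iv)} concern the supremum over $[0,T]$, and we do not claim that they hold at each fixed time. For $a<\beta\le2a$, Corollary \ref{class} misses the exponent $\beta/(2a)$ by an arbitrarily small amount. This loss does not affect the choice $\eps=1/N$.
\end{remark}

\end{document}
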